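\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{alphenum}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lem}{\stackrel{{}_*}{<}}
\newcommand{\eqm}{\stackrel{{}_*}{=}}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Class tests and uniform tests of randomness:\\ a short proof}
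\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence passes all tests for the class of Bernoulli measures exactly when
it is random for one of these measures, with the parameter given as an oracle.
More precisely, and for every effectively compact class, the universal class
test is the minimum of the universal uniform test over the class.
We give a short proof of this theorem, in the quantitative form established by
Bienvenu, G\'acs, Hoyrup, Rojas and Shen.

A measure is presented to a machine by a list saying which simple bets have
expectation at most $1$.
The integral condition on a test then becomes a look-up in the list.
One application of K\"onig's lemma yields the universal uniform test, the
universal class tests, and their description in terms of oracles.
The argument works in every constructive metric space.
\end{abstract}

\section{Introduction}

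This paper takes up the central theorem of~\cite{BGHRS}, which goes back to
Martin-L\"of~\cite{ML} and Levin~\cite{Levin73}, and proves it again from the
definitions.

Suppose that a sequence $\omega$ is claimed to come from some measure in a class
$\cC$.
We may look for a regularity of $\omega$ that is improbable under all measures
of the class at once.
We may also examine the measures one by one, letting the test use
the measure under examination.
The second method looks more powerful.
The theorem says that for an effectively compact class it is not: the two
methods give the same randomness deficiency.

Any proof must keep the integral of a test bounded while the measure varies,
and must show that a minimum over measures is lower semicomputable.
Earlier proofs prepare for this either by developing continuous
approximations and a trimming lemma for functions of a sequence and a measure,
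or by constructing a special representation of the space of measures and a
universal oracle test for it.
We need neither preparation.
Our oracle answers the questions ``is the expectation of this bet at most $1$?'',
and may answer either way when the expectation equals $1$.
These are exactly the answers that a universal test needs, and the freedom in
case of a tie makes the set of correct oracles compact.
The uniform test is obtained as the class test of a one-element class.

The plan is as follows.
Section~\ref{sec:statement} states the theorem, first for Bernoulli measures and
then for arbitrary ones.
Section~\ref{sec:proof} contains the proof, which rests on two short lemmas, and
a comparison with earlier work.
Section~\ref{sec:Bernoulli} deduces the Bernoulli case and
Section~\ref{sec:metric} passes to metric spaces.
Section~\ref{sec:orthogonal} recovers the two main consequences drawn
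in~\cite{BGHRS} for orthogonal classes.
The results are known; our contribution is the proof.

\begin{notation}
We write $\Omega$ for the space of infinite binary sequences and $\cM(\Omega)$
for the space of probability measures on it.
The length of a string $y$ is $|y|$, the prefix relation is $\prefix$, and
$y\Omega$ is the set of infinite extensions of $y$.
We abbreviate $P(y\Omega)$ to $P(y)$.
The relation $f\lem g$ means that $f\le cg$ for some constant $c$, and
$f\eqm g$ means that this holds in both directions.
\end{notation}

\section{Tests over binary sequences}\label{sec:statement}

\subsection{Definitions}

The basic open sets are the sets $y\Omega$ in $\Omega$, the rational intervals
in $[0,1]$, and the sets given by finitely many rational conditions $a<P(y)<b$
in $\cM(\Omega)$.
In a product space we take products of these.
A set is \emph{effectively open} if it is the union of an enumerable family of
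basic open sets.
A function $v$ with values in $[0,\infty]$ is \emph{lower semicomputable} if
$\{v>r\}$ is effectively open, uniformly in the rational $r$.
Both notions relativize to an oracle.
An oracle \emph{computes} $P$ if with its help one can enumerate the basic open
sets containing $P$.

\begin{definition}[Effective compactness]
A compact class $\cC\subseteq\cM(\Omega)$ is \emph{effectively compact} if the
finite families of basic open sets that cover it can be enumerated.
\end{definition}

\begin{definition}[Tests]
All the functions below take values in $[0,\infty]$.
\begin{alphenum}
\item A \emph{$\cC$-test} is a lower semicomputable $v(\omega)$ with
  $\int v\,dP\le1$ for all $P\in\cC$.
\item A \emph{uniform test} is a lower semicomputable $v(\omega,P)$ with
  $\int v(\cdot,P)\,dP\le1$ for all $P\in\cM(\Omega)$.
\item If $Z$ computes $P$, a \emph{$P$-test with oracle $Z$} is a function
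  $v(\omega)$, lower semicomputable with oracle $Z$, with $\int v\,dP\le1$.
  A sequence is \emph{$P$-random with oracle $Z$} if all these tests are finite
  on it.
\end{alphenum}
A test $t$ is \emph{universal} among the tests of its kind if $v\lem t$ for
each of them.
\end{definition}

Part (c) is the usual integral form of relativized Martin-L\"of randomness.

Let $B_p$ be the distribution of independent bits, each equal to $1$ with
probability $p$, and let $\cB=\{B_p:0\le p\le1\}$.
A \emph{Bernoulli sequence} is one on which all $\cB$-tests are finite.
A \emph{uniform Bernoulli test} is a lower semicomputable $v(\omega,p)$ with
$\int v(\cdot,p)\,dB_p\le1$ for all $p$.
The oracle $p$ is a binary expansion of $p$.

\subsection{The main theorem}

Here is the statement for Bernoulli measures
(\cite[Section~4.3]{BGHRS}).

\begin{theorem}[Bernoulli measures]\label{thm:Bernoulli}
There is a universal uniform Bernoulli test $\bt(\omega,p)$ with the following
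properties.
\begin{alphenum}
\item The minimum $\min_p\bt(\omega,p)$ is attained, and is a universal
  $\cB$-test.
\item For each $p$, the function $\bt(\cdot,p)$ is a universal $B_p$-test with
  oracle $p$.
\end{alphenum}
Hence $\omega$ is a Bernoulli sequence if and only if, for some $p$, it is
$B_p$-random with oracle $p$.
\end{theorem}

It will be deduced from the general statement.
Part (a) below is the class test theorem of~\cite[Section~5.3]{BGHRS}.
Part (b) is the theorem of Day and Miller~\cite{DM}, which the proof gives as
well.

\begin{theorem}[Arbitrary measures]\label{thm:main}
There is a universal uniform test $\bt(\omega,P)$ with the following properties.
\begin{alphenum}
\item For each nonempty effectively compact class $\cC$, the minimum
  $\min_{P\in\cC}\bt(\omega,P)$ is attained, and is a universal $\cC$-test.
\item We have $\bt(\omega,P)<\infty$ if and only if $\omega$ is $P$-random with
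  some oracle that computes $P$.
\end{alphenum}
\end{theorem}

Two universal tests of the same kind differ by a bounded factor.
So, up to such a factor, the theorems apply to any other choice of universal
tests.

\section{Construction of the tests}\label{sec:proof}

\subsection{Bets and names}

\begin{definition}[Bets]
A \emph{bet} is a function on $\Omega$ with nonnegative rational values that
depends on finitely many bits.
Fix an effective list $f_1,f_2,\dots$ of all bets.
Algorithms handle a bet through its number in this list.
\end{definition}

From given bets we can effectively form maxima and nonnegative rational linear
combinations.

\begin{definition}[Names]\label{def:name}
A sequence $A\in\Omega$ is a \emph{name} of the measure $P$ if for all $i$
\[
 A(i)=1\ \Rightarrow\ \int f_i\,dP\le1,
 \qquad
 A(i)=0\ \Rightarrow\ \int f_i\,dP\ge1 .
\]
For a finite string $\sigma$, let $M_\sigma$ be the set of measures that satisfy
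these conditions with $\sigma$ in place of $A$, for $i\le|\sigma|$.
We say that $\sigma$ \emph{accepts} $f_i$ if $i\le|\sigma|$ and $\sigma(i)=1$.
\end{definition}

Every measure has a name.
The sets $M_\sigma$ shrink as $\sigma$ grows, and $A$ is a name of $P$ exactly
when $P\in M_\sigma$ for all $\sigma\prefix A$.
Many sequences are not the name of any measure, but this will do no harm.

\begin{proposition}\label{prop:basic}\leavevmode
\begin{alphenum}
\item A function that is lower semicomputable with an oracle is the supremum of
  a family of bets enumerable with that oracle.
  The enumerating program depends only on the program for the function.
\item The complement of $M_\sigma$ is effectively open, uniformly in $\sigma$.
\item A single algorithm computes $P$ from any name of $P$.
\end{alphenum}
\end{proposition}
\begin{proof}
(a) For rational $r>0$, list the bet $r\,1_{y\Omega}$ whenever $y\Omega$ appears
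in the enumeration of $\{v>r\}$.
(The empty supremum is $0$.)

(b) The integral $\int f_i\,dP$ is a rational linear combination of finitely
many values $P(y)$.

(c) Look up the bets $r^{-1}1_{y\Omega}$ for $r=1/m,2/m,\dots$ in the name.
The first accepted one gives $r-1/m\le P(y)\le r$.
So $P(y)$ can be found with any precision.
\end{proof}

\subsection{The test belonging to a name}

Number the oracle machines that print bets by $e=1,2,\dots$.
We may assume that each machine prints a nondecreasing sequence: replace every
output by the maximum of the outputs so far.

Given a string $\sigma$, run machine $e$ for $|\sigma|$ steps with oracle
$\sigma$, stopping it if it asks for a bit beyond $\sigma$.
Let $g_{e,\sigma}$ be the last printed bet that $\sigma$ accepts, or $0$ if
there is none.
Put
\[
 u_\sigma=\sum_{e=1}^{|\sigma|}2^{-e}g_{e,\sigma},
 \qquad
 u_A=\sup_{\sigma\prefix A}u_\sigma\quad(A\in\Omega).
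\]
The bet $u_\sigma$ is computable from $\sigma$.
If $\sigma\prefix\tau$ then $u_\sigma\le u_\tau$, since whatever is printed and
accepted under $\sigma$ is also printed and accepted under $\tau$.

\begin{lemma}\label{lem:name}
Let $A$ be a name of $P$.
\begin{alphenum}
\item $\int u_A\,dP\le1$.
\item If $\int v\,dP\le1$, and machine $e$ with oracle $A$ prints bets with
  supremum $v/2$, then $v\le2^{e+1}u_A$.
\end{alphenum}
\end{lemma}
\begin{proof}
(a) For $\sigma\prefix A$, each $g_{e,\sigma}$ is zero or accepted, so its
integral is at most $1$.
Hence $\int u_\sigma\,dP\le1$, and monotone convergence applies.

(b) A printed bet $g$ has integral at most $1/2$, so all sufficiently long
prefixes of $A$ accept it.
Hence $2^{-e}g\le u_A$.
Now take the supremum over $g$.
\end{proof}

\subsection{The minimum over names}

One formula defines all our universal tests.

\begin{definition}
For a nonempty compact set $K$ of measures, let
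\begin{equation}\label{eq:def}
 \bt_K(\omega)=\sup_n\ \min\{\,u_\sigma(\omega):
   |\sigma|=n,\ M_\sigma\cap K\ne\emptyset\,\}.
\end{equation}
For a single measure, let $\bt(\omega,P)=\bt_{\{P\}}(\omega)$.
\end{definition}

\begin{lemma}\label{lem:min}
$\bt_K(\omega)=\min\{\,u_A(\omega):
   A\text{ is a name of a measure in }K\,\}$.
\end{lemma}
\begin{proof}
If $A$ names a measure in $K$, its prefix of length $n$ takes part in the $n$th
minimum in~\eqref{eq:def}.
So $\bt_K(\omega)\le u_A(\omega)$.

Conversely, consider the strings $\sigma$ with $M_\sigma\cap K\ne\emptyset$ and
$u_\sigma(\omega)\le\bt_K(\omega)$.
They form a tree, and by~\eqref{eq:def} this tree has nodes of every length.
By K\"onig's lemma it has an infinite branch $A$, and
$u_A(\omega)\le\bt_K(\omega)$.
The sets $M_\sigma\cap K$ for $\sigma\prefix A$ are nested, nonempty and
compact.
They have a common element, and $A$ is a name of it.
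\end{proof}

All the universality claims will be instances of the next statement.

\begin{corollary}[Domination]\label{cor:dom}
Let functions $v_P$ with $\int v_P\,dP\le1$ be given for the measures $P$ in
some set.
Suppose that one algorithm lower semicomputes $v_P$ from any name of any of
these measures.
Then $v_P(\omega)\lem\bt(\omega,P)$, with a constant independent of $\omega$
and $P$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:basic}(a), Lemma~\ref{lem:name}(b) applies with the
same $e$ to all these names.
Minimize over the names of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Grouping the names in Lemma~\ref{lem:min} according to the measure named gives
\begin{equation}\label{eq:min}
 \bt_\cC(\omega)=\min_{P\in\cC}\bt(\omega,P).
\end{equation}
We check that $\bt$ and $\bt_\cC$ are universal tests.

\emph{Integrals.}
If $A$ names $P\in K$ then $\bt_K\le u_A$, so $\int\bt_K\,dP\le1$ by
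Lemma~\ref{lem:name}(a).

\emph{Semicomputability.}
By~\eqref{eq:def}, the inequality $\bt_K(\omega)>r$ says
\[
 \exists n\ \forall\sigma\in\{0,1\}^n\
 \bigl[\,u_\sigma(\omega)>r\ \text{ or }\ M_\sigma\cap K=\emptyset\,\bigr].
\]
The universal quantifier has a finite range.
For $K=\{P\}$ the bracket is an effectively open condition on $(\omega,P)$, by
Proposition~\ref{prop:basic}(b).
For $K=\cC$ its second alternative is an enumerable property of $\sigma$: it
holds when finitely many of the basic sets listed for the complement of
$M_\sigma$ cover $\cC$.

\emph{Universality.}
Let $v$ be a uniform test.
From a name of $P$ we can enumerate the basic open sets containing $P$, and so
lower semicompute $v(\cdot,P)$.
Corollary~\ref{cor:dom} gives $v\lem\bt$.
If $v$ is a $\cC$-test, apply the corollary to $v_P=v$ for $P\in\cC$, with an
algorithm that ignores the name.
By~\eqref{eq:min} we get $v\lem\bt_\cC$.

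It remains to prove (b).
If $Z$ computes $P$, then $\bt(\cdot,P)$ is a $P$-test with oracle $Z$, so it is
finite on every sequence that is $P$-random with this oracle.
Conversely, let $\bt(\omega,P)<\infty$, and choose a name $A$ of $P$ with
$u_A(\omega)=\bt(\omega,P)$.
This oracle computes $P$, and by Lemma~\ref{lem:name}(b) every $P$-test with
oracle $A$ is finite on $\omega$.
\end{proof}

\subsubsection*{Historical digression}

Levin stated the theorem on classes in~\cite{Levin73} and introduced uniform
tests in~\cite{Levin76}.
G\'acs~\cite{Gacs} and Hoyrup and Rojas~\cite{HR} carried uniform tests over to
metric spaces.
We know of two earlier routes to the results above.

The route of~\cite{BGHRS} begins with the uniform test.
Functions of $(\omega,P)$ are approximated by basic functions continuous in $P$,
the integrals of these are shown to be computable in $P$, and a trimming lemma
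from~\cite{HR} is proved.
A lemma on parametrized minima then gives the class test.
Finally, an oracle test is rewritten as a function of the parameter and trimmed
again.
The shortest form of trimming known to us keeps just those approximants whose
integral is below a threshold; see for example~\cite{PK}.
Our $g_{e,\sigma}$ is modelled on it.
That form shortens the trimming lemma but still needs the other steps.

The route of Day and Miller~\cite{DM}, which builds on the definitions of
Reimann and Slaman~\cite{RS}, begins with oracles.
One constructs a computable map of $\Omega$ onto $\cM(\Omega)$ whose fibres are
effectively closed relative to their elements, and then a universal oracle test
for this representation (see the summary in~\cite{RS}).
Compactness allows one to quantify over all representations of a measure.
This use of compactness is the closest predecessor of our proof, and
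Lemma~\ref{lem:min} is a version of it.
It is written as a minimum in~\cite[Section~5.5]{BGHRS}.

What is new here, to our knowledge, is the use of the names of
Definition~\ref{def:name} as oracles, together with the single
formula~\eqref{eq:def}.
No representation map has to be built, the oracle test estimates no
integrals, and no function of $(\omega,P)$ is approximated.
The uniform test needs no construction of its own.
Describing a probability by the bets it makes acceptable is itself an old idea;
see~\cite{Walley,SV}.

\section{Bernoulli sequences}\label{sec:Bernoulli}

\begin{proof}[Proof of Theorem~\ref{thm:Bernoulli}]
Put $\bt(\omega,p)=\bt(\omega,B_p)$.
Each $B_p(y)$ is a polynomial in $p$ with integer coefficients, so the preimage
of a basic open set under $p\mapsto B_p$ is an enumerable union of rational
intervals.
Hence $\bt(\omega,p)$ is a uniform Bernoulli test.
It is universal by Corollary~\ref{cor:dom}, since any name of $B_p$ supplies
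approximations to $p=B_p(1)$.

The class $\cB$ is compact.
A finite family of basic sets covers it exactly when finitely many of the
intervals just mentioned cover $[0,1]$, and this is an enumerable condition.
So (a) follows from Theorem~\ref{thm:main}(a).

For (b), the oracle $p$ computes $B_p$, so $\bt(\cdot,p)$ is a $B_p$-test with
oracle $p$.
One algorithm produces the binary expansion of $p$ from every name of $B_p$.
(If $p$ is a dyadic rational, the algorithm has the expansion built in.
Otherwise it reads each digit from a sufficiently good approximation.)
So Corollary~\ref{cor:dom} applies to every $B_p$-test with oracle $p$.
\end{proof}

\begin{remark}[Martin-L\"of's definition]
For completeness we recall why $\bt_\cB$ also matches the combinatorial
definition of~\cite{ML}.
The argument is independent of the above and is essentially that
of~\cite[Section~4.2]{BGHRS}.
A \emph{combinatorial test} is a lower semicomputable $b\ge0$ on strings,
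nondecreasing under extension, with average at most $1$ on each set $S_{N,k}$ of
strings of length $N$ with $k$ ones.
On strings of length $N$, the measure $B_p$ is a mixture of the uniform
distributions on these sets.
So $\sup_{y\prefix\omega}b(y)$ is a $\cB$-test.

Conversely, write $\bt_\cB=\sup_n g_n$ for a computable nondecreasing sequence
of bets.
Repeating terms, we may assume that $g_0=0$ and that $g_n$ depends only on the
first $n$ bits.
For $|y|=N$ put $b(y)=g_n(y)/2$, where $n=\lfloor\sqrt N\rfloor$.
For $N\ge1$, draw $n$ positions independently and uniformly from a fixed string
in $S_{N,k}$.
The bits found there follow the law $B_{k/N}$.
With probability at least $1-n^2/(2N)\ge1/2$ the positions are distinct.
Under this condition the bits are distributed as the first $n$ bits of a uniform
element of $S_{N,k}$.
So the average of $b$ on $S_{N,k}$ is at most $\int g_n\,dB_{k/N}\le1$.
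Thus $b$ is a combinatorial test, and
$\sup_{y\prefix\omega}b(y)=\bt_\cB(\omega)/2$.
\end{remark}

\section{Tests in a metric space}\label{sec:metric}

A \emph{constructive metric space} is a complete metric space $(X,d)$ with an
enumerated dense set $D$ on which $d$ is computable.
Its basic open sets are the balls with center in $D$ and rational radius.
As in~\cite{BGHRS,HR}, the space $\cM(X)$ of Borel probability measures is
itself a constructive metric space.
Its dense set consists of the measures with finite support in $D$ and rational
weights.
Its metric is the Prokhorov distance $\rho(P,Q)$, the infimum of those
$\varepsilon$ for which $P(S)\le Q(S^\varepsilon)+\varepsilon$ and
$Q(S)\le P(S^\varepsilon)+\varepsilon$ for all Borel sets $S$.
Here $S^\varepsilon$ is the open $\varepsilon$-neighborhood of $S$.
Tests and effective compactness are defined as before.

\begin{theorem}\label{thm:metric}
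Theorem~\ref{thm:main} holds for every constructive metric space $X$ in place
of $\Omega$.
\end{theorem}

No compactness of $X$, even local, is assumed.

\begin{proof}
Only the bets and the names have to be adapted.
As bets we take the functions obtained from $0$ and from
\[
 h_{a,r,k}(x)=\min\bigl(1,\ k\max(0,\,r-d(x,a))\bigr)
\]
by maxima and nonnegative rational linear combinations.
Here $a\in D$, the number $r>0$ is rational, and $k$ is a positive integer.
Bets are computable functions, and from a bet we can compute an upper bound $b$
and a Lipschitz constant $L$ for it.

A name now consists of two interleaved sequences.
The first answers the questions about bets, as before, and determines which
bets are accepted.
The second has one bit for each basic ball of $\cM(X)$.
For the ball with center $Q$ and radius $r$, the bit $1$ asserts
$\rho(P,Q)\le r$ and the bit $0$ asserts $\rho(P,Q)\ge r$.
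Let $M_\sigma$ be the set of measures satisfying all assertions in $\sigma$.
We verify the three parts of Proposition~\ref{prop:basic}.

(a) The supremum of $h_{a,r,k}$ over $k$ is the indicator function of the ball
with center $a$ and radius $r$.
Whenever this ball appears in the enumeration of $\{v>q\}$, for rational $q>0$,
list all the bets $q\,h_{a,r,k}$.

(b) It suffices to see that $\rho(P,Q)$ and $\int f\,dP$ are computable
functions of $P$, uniformly in the center $Q$ and the bet $f$.
For the distance this is clear.
The integral is computable on the dense set of $\cM(X)$.
If $\rho(P,P')<\varepsilon$, then
\[
 \int f\,dP=\int_0^b P\{f>y\}\,dy
 \le\int_0^b\bigl(P'\{f>y-L\varepsilon\}+\varepsilon\bigr)\,dy
 \le\int f\,dP'+(L+b)\varepsilon ,
\]
and symmetrically.
So it is computable everywhere.

(c) List the ball with center $Q$ and radius $r$ whenever the name asserts
$\rho(P,Q)\le r'$ for some $r'<r$.
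This lists exactly the basic balls containing $P$.

The rest of Section~\ref{sec:proof} applies word for word.
It uses compactness only for the tree of strings and for the set $K$.
\end{proof}

\section{Orthogonal classes}\label{sec:orthogonal}

We stay in a constructive metric space $X$.

\begin{definition}
A point $x$ is \emph{uniformly random} for $P$ if $\bt(x,P)<\infty$.
It is \emph{blindly random} for $P$ if $v(x)<\infty$ for every $v\ge0$ that is
lower semicomputable without an oracle and has $\int v\,dP\le1$.

A class $\cC$ is \emph{effectively orthogonal} if no point is uniformly random
for two of its measures.
A uniform test $s$ is a \emph{separator test} for $\cC$ if, for each $x$, the
value $s(x,P)$ is finite for at most one $P\in\cC$.
\end{definition}

The following two results are from~\cite[Sections 5.5 and 8]{BGHRS}, and we
deduce them from~\eqref{eq:min} much as is done there.
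For Bernoulli measures, part (b) is due to Kjos-Hanssen~\cite{KH}.

\begin{theorem}
Let $\cC$ be effectively compact and effectively orthogonal.
\begin{alphenum}
\item If $s$ is a separator test for $\cC$, then
  $\bt(x,P)\eqm\max(\bt_\cC(x),s(x,P))$ for $x\in X$ and $P\in\cC$.
\item For each $P\in\cC$, blind and uniform randomness coincide.
\end{alphenum}
\end{theorem}
\begin{proof}
(a) We have $\bt_\cC(x)\le\bt(x,P)$ and $s\lem\bt$.
Suppose that $\bt_\cC(x)$ and $s(x,P)$ are finite, and let the minimum
in~\eqref{eq:min} be attained at $Q$.
Then $s(x,Q)$ is finite too, so $Q=P$ and $\bt(x,P)=\bt_\cC(x)$.

(b) Uniform randomness implies blind randomness by Corollary~\ref{cor:dom}.
Now let $\bt(x,P)=\infty$.
At most one $Q\in\cC$ has $\bt(x,Q)<\infty$, and $Q\ne P$.
A name determines its measure, so some prefix $\sigma$ of a name of $P$ has
$Q\notin M_\sigma$.
(If there is no such $Q$, let $\sigma$ be empty.)

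The class $K=\cC\cap M_\sigma$ contains $P$.
It is effectively compact, since a family covers $K$ exactly when it covers
$\cC$ after adding finitely many of the basic sets listed for the complement of
$M_\sigma$.
So $\bt_K$ is lower semicomputable and $\int\bt_K\,dP\le1$.
But $\bt_K(x)=\infty$ by~\eqref{eq:min}, so $x$ is not blindly random for $P$.
\end{proof}

\section{A question for further study}

The name that attains the minimum in Lemma~\ref{lem:min} may depend on the
sequence being tested.
The proof does not tell us when this dependence can be avoided.

\begin{question}
For which measures $P$ is there a single name $A$ with
$u_A(\omega)\eqm\bt(\omega,P)$ for all $\omega$?
\end{question}

\end{document}
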